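# One-pass function estimation: the memory needed for optimal rates and for adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much memory a streaming algorithm needs to estimate a regression function or a density at the minimax rate, and whether it can find this amount by itself when the smoothness is unknown. For the $L_2$-risk and smoothness $s$ the answer is $n^{1/(1+2s)}\log n$ bits, and a single estimator attains both the rate and this memory, up to constants, for all $s$. For general Besov classes and $L_r$-risks we find the optimal memory up to logarithmic factors. It can be polynomially larger than the metric entropy, and adaptation can have a polynomial price, which we identify.

## 1. Introduction

Data that arrive in a stream often cannot be kept, so an estimator has to be updated from a summary of limited size. For a function of smoothness $s$ this summary must grow with the sample size $n$, and one would like to know how fast.

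The existing answers concern the $L_2$-risk over Sobolev-type classes. Zhang and Simon [21] gave an online estimator that attains the minimax rate $n^{-s/(1+2s)}$ with $n^{1/(1+2s)}$ bits, up to logarithmic factors, and showed that $o(n^{1/(1+2s)})$ bits are not enough. Quan and Lin [15] reached a similar conclusion with another estimator. These lower bounds count the bits needed to write down the final estimate, and the upper bounds are tuned to $s$. Zhang and Lei [20] avoid tuning by validating several online estimators in parallel, but the memory is then at least that of the largest candidate.

Two questions remain, and to our knowledge both have been open. Does computing an optimal estimator take more memory than storing it? And can an estimator that does not know $s$ attain the optimal rate and the minimal memory at the same time?

Our starting point is the work of Szabó and van Zanten [18] on communication in distributed estimation, continued in [6, 13]. They observed that a procedure which spends few bits on smooth functions and many on rough ones is, through the number of bits it spends, a test between the two classes. Adaptation at minimal cost fails when no such test is available. It can succeed when testing is sufficiently easier than estimation.

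We apply this idea to memory. An estimator that enlarges its memory only for rough functions must decide to do so while its memory is still small, so the quantity to be found is the memory needed for testing. The distributed results do not provide it. Their machines work in isolation, whereas a streaming algorithm carries information forward and can change what it looks at. Our findings are as follows.

- For the $L_2$-risk over $B^s_{2,\infty}$, a one-pass estimator needs order $n^{1/(1+2s)}\log n$ bits to attain the minimax rate. One estimator attains this rate and this memory for all $s$, with no logarithmic loss in either.
- For the $L_r$-risk over $B^s_{p,\infty}$, $s>1/p$, we find the minimax risk for every memory size and number of passes, up to logarithmic factors. Computing a rate-optimal estimator in one pass takes polynomially more memory than storing it exactly when $1/p>(1+s)/r$.
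- For any family of such classes we find the memory exponent of optimal adaptive estimation. For the $L_r$-risk over $B^s_{r,\infty}$, $s\in[s_1,s_2]$, adaptation has no polynomial price if and only if
$$(1-2/r)(1+2s_2)\le 1+2s_1 .$$

Several of our tools come from the literature on data streams. We use the sketch of Alon, Matias and Szegedy [1]. Grouping coefficients by size and subsampling the groups follows Indyk and Woodruff [12], and $1-2/r$ is the exponent known from frequency moments [2, 12]. Our lower bound for testing builds on arguments for finding one biased coordinate [16, 17, 8], and on measuring information under the null hypothesis only [2, 4]. The extra factor $\log n$ is a statistical counterpart of the lower bound of Braverman, Garg and Woodruff [5] for the coin problem. We borrow their idea of adding up information over time scales and apply it to the Fisher information.

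Section 2 states the results, first for a given memory size and then for a memory size chosen by the data. Section 3 proves the adaptation results and Section 4 contains the technical lemmas. The minimax rates are proved in Appendix A, and Appendix B collects facts about wavelets.

### 1.1. Notations

We write $\lambda=\lceil\log_2 n\rceil$ and $1/\infty=0$. The constants $c,C$ and those in $\lesssim$ and $\asymp$ may depend on $s,p,r,L$ and the wavelet basis, and all statements are for $n$ large enough. For $v\in\mathbb R^d$, $\|v\|$ is the Euclidean norm and $|v|_p=(d^{-1}\sum_k|v_k|^p)^{1/p}$ is the normalized $\ell_p$-norm. Entropy $H$, mutual information $I$ and the divergence $\mathrm{KL}$ are in nats. The length of a binary string $S$ is $l(S)$.

## 2. Main results

We observe i.i.d. pairs $Z_t=(X_t,Y_t)$, $t=1,\dots,n$, from one of two models.

- *Regression:* $X_t$ is uniform on $[0,1]$, $Y_t\in[-1,1]$ and $E(Y_t\mid X_t)=f(X_t)$.
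- *Density estimation:* $X_t$ has density $f$ on $[0,1]$ and $Y_t=1$.

All results hold in both. For $p\in[1,\infty]$ and $0<s<s_{\max}$, let $\mathcal F^s_p$ be the set of laws in the model for which $\|f\|_\infty\le L$ and $f\in B^s_{p,\infty}(L)$, see Appendix B. Here $s_{\max}$ is arbitrary but fixed.

The *flat law* $P_0$ has $f_0=0$ and a uniform sign $Y_t$ in the first model, and $f_0=1$ in the second. We take $L\ge2$ so large that $f_0$ lies in all the balls of radius $L/2$.

A *$q$-pass estimator* reads $Z_1,\dots,Z_n$ in this order $q$ times and maintains a state, which is a finite binary string. Each new state is a function of the previous state, the current observation, the time and a variable $U$ that is independent of the data. The estimate $\hat f$ is a function of the final state and $U$. The *memory* $\hat M$ is the largest length of any of the states. Our lower bounds allow free access to $U$. Our estimators use only fresh random bits and store those that they need again.

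### 2.1. Minimax rates under a memory constraint

Fix $r\in[1,\infty]$. For $s>1/p$ put
$$s'=s-\frac1p+\frac1r,\qquad \nu=\frac{s'}{2+2s-2/p},\qquad \varepsilon_n=n^{-\frac{s}{1+2s}}\vee n^{-\frac{s'}{1+2s-2/p}} .$$
Up to logarithmic factors, $\varepsilon_n$ is the classical minimax rate for the $L_r$-risk [9].

**Theorem 2.1.** *Let $s>1/p$ and $M\ge1$. Every $q$-pass estimator with $\sup_{\mathcal F^s_p}E\hat M\le M$ satisfies*
$$\sup_{\mathcal F^s_p}E\|\hat f-f\|_r\gtrsim \varepsilon_n+M^{-s}+(qnM\lambda^2)^{-\nu}.$$

*Proof.* See Section A.1. ∎

The second term is the cost of storing the estimate. The third is the cost of finding the coefficients that are worth storing. The next theorem shows that there is no further obstacle.

**Theorem 2.2.** *For every $M\ge1$ and $q$ there is a $q$-pass estimator with $\hat M\le M$, not depending on $s,p,r$ or $L$, such that whenever $s>1/p$,*
$$\sup_{\mathcal F^s_p}E\|\hat f-f\|_r\lesssim \lambda^{C}\big(\varepsilon_n+M^{-s}+(qnM)^{-\nu}\big).$$

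*Proof.* See Section A.2. ∎

Define $\mu=\mu(s,p)$ by $(n\cdot n^{\mu})^{-\nu}=\varepsilon_n$. Explicitly,
$$\mu=\frac{2s(1-1/r)-s'}{s'(1+2s)}\quad\text{if }\frac1p\le\frac{1+2s}{r},\qquad \mu=\frac1{1+2s-2/p}\quad\text{otherwise.}\tag{2.1}$$
Up to logarithmic factors, the least memory with which one pass gives the rate $\varepsilon_n$ is therefore $n^{1/(1+2s)}\vee n^{\mu}$. The second term is the larger one exactly when $1/p>(1+s)/r$. For instance, when $s=1$, $p=2$ and $r=\infty$, a rate-optimal estimate can be stored in about $n^{1/4}$ bits, but computing it takes about $n^{1/2}$.

Even in the classical case, the count of the bits needed for storage is not sharp.

**Theorem 2.3.** *Let $s>0$ and $p,r\in[1,\infty]$. For every $C>0$ there is a $c>0$ such that every one-pass estimator with $\sup_{\mathcal F^s_p}E\|\hat f-f\|_r\le Cn^{-s/(1+2s)}$ satisfies*
$$\sup_{\mathcal F^s_p}E\hat M\ge c\,n^{1/(1+2s)}\log n .$$

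*Proof.* See Section A.3. ∎

### 2.2. Simultaneous adaptation to smoothness and minimal memory

The estimator of Theorem 2.2 is told how much memory it may use. We now ask it to use only as much as the unknown smoothness requires.

#### 2.2.1. Adaptation in $L_2$

For the $L_2$-risk the relevant test needs only polylogarithmic memory, and adaptation costs nothing.

**Theorem 2.4.** *There is a one-pass estimator, not depending on $s$, $p$ or $L$, such that for all $0<s<s_{\max}$ and $p\ge2$,*
$$\sup_{\mathcal F^s_p}E\|\hat f-f\|_2^2\lesssim n^{-\frac{2s}{1+2s}},\qquad \sup_{\mathcal F^s_p}E\hat M\lesssim n^{\frac1{1+2s}}\log n .$$

*Proof.* See Section 3.1. ∎

By Theorem 2.3, a one-pass estimator that knows $s$ cannot attain this rate with memory of smaller order.

#### 2.2.2. Adaptation in $L_r$

In general the test is expensive. The following result restricts the memory under the flat law only. Under all other laws the estimator may use as much as it likes.

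**Theorem 2.5.** *Let $s>1/p$, $M\ge1$ and $qM\le n$. Every $q$-pass estimator with $E_0\hat M\le M$ satisfies*
$$\sup_{\mathcal F^s_p}E\|\hat f-f\|_r\gtrsim (qnM\lambda^2)^{-\nu}.$$

*Proof.* See Section 3.2. ∎

A one-pass estimator that is rate-optimal on $\mathcal F^s_p$ must thus spend about $n^{\mu(s,p)}$ bits even when the truth is constant. This is the only price of adaptation.

**Theorem 2.6.** *For every $r\in[1,\infty]$ and integer $1\le m\le n$ there is a one-pass estimator, not depending on $s$, $p$ or $L$, such that whenever $s>1/p$, with $\varepsilon=\varepsilon_n+(nm)^{-\nu}$,*
$$\sup_{\mathcal F^s_p}E\|\hat f-f\|_r\lesssim\lambda^{C}\varepsilon,\qquad \sup_{\mathcal F^s_p}E\hat M\lesssim\lambda^5(m+n\varepsilon^2).$$

*Proof.* See Section 3.3. ∎

The estimator works in three steps. It examines small random samples of wavelet coefficients, searches the levels at which these show enough signal, and estimates the coefficients that it has found.

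**Corollary 2.7.** *Fix $r$ and a nonempty set $\mathcal C$ of pairs $(s,p)$ with $1/p<s<s_{\max}$. Put $\mu_{\mathcal C}=\sup_{\mathcal C}\mu(s,p)$ and*
$$M_n(s)=n^{1/(1+2s)}\vee n^{\mu_{\mathcal C}}.$$

*(i) There is a one-pass estimator that, on every class in $\mathcal C$, has risk at most $\varepsilon_n$ and expected memory at most $M_n(s)$, both up to logarithmic factors.*

*(ii) Suppose an estimator with $n^{o(1)}$ passes has maximal risk at most $\varepsilon_nn^{o(1)}$ on every class in $\mathcal C$. Then on each of them its maximal expected memory is at least $M_n(s)n^{-o(1)}$.*

*Proof.* See Section 3.4. ∎

For $p=r$, formula (2.1) gives $\mu=(1-2/r)/(1+2s)$. Adaptation over $[s_1,s_2]$, with $s_1>1/r$, therefore has no polynomial price exactly when $(1-2/r)(1+2s_2)\le1+2s_1$. This always holds for $r\le2$, and for $r=4$ it means $s_2\le 2s_1+1/2$. For $r=\infty$ it fails whenever $s_1<s_2$, and the memory of the roughest class is needed even under the flat law.

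A limited range also appears for the $L_2$-risk if the functions are spatially inhomogeneous. For $r=2$ and a fixed $p<2$ the condition becomes
$$(1/p-1/2)(1+2s_2)\le(s_1-1/p+1/2)(1+2s_1).$$

Only Theorems 2.3 and 2.4 are sharp up to constants. We do not determine the powers of $\log n$ in the other results.

## 3. Proofs for the adaptation results

Level $j$ of the wavelet basis has $d_j\asymp2^j$ elements. We use the normalized coefficients $\alpha_{jk}=d_j^{1/2}\langle f,\psi_{jk}\rangle$, so that $|\alpha_j|_p\le Ld_j^{-s}$ and $|\alpha_{jk}|\le C$.

The *empirical coefficient* $\hat\alpha_{jk}$ on a stretch of the stream is the average of $d_j^{1/2}Y_t\psi_{jk}(X_t)$ over that stretch. Each summand has mean $\alpha_{jk}$, variance at most $Ld_j$ and size at most $Cd_j$. We use only levels with $d_j\le n$, and we round the summands to multiples of $n^{-10}$. A running sum then takes $O(\lambda)$ bits. The rounding error is absorbed by all the deviation bounds below and is not mentioned again.

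For the lower bounds, let $D$ be a large power of two and cut $[0,1]$ into $D$ equal cells. Let $g_k$ be the rescaled wavelet supported in cell $k$, as in Appendix B. Let $P_\theta$ have density $1+y\sum_k\theta_kg_k(x)$ with respect to $P_0$. Its function is $f_\theta=f_0+\sum_k\theta_kg_k$, and
$$\|f_\theta-f_{\theta'}\|_r\asymp|\theta-\theta'|_r,\qquad \mathrm{KL}(P_\theta,P_0)\lesssim|\theta|_2^2. \tag{3.1}$$
For a small $c$, we have $P_\theta\in\mathcal F^s_p$ whenever $|\theta|_\infty\le c$ and $|\theta|_p\le cD^{-s}$.

Let $W$ consist of $U$ and the labels of the cells that contain $X_1,\dots,X_n$. Since $\int g_k=0$, the labels are i.i.d. uniform under every $P_\theta$. Given $W$, the observations are independent and the estimator is deterministic.

### 3.1. Proof of Theorem 2.4

Consider the levels with $\lambda^3\le d_j\le n$, and put $x_j=(d_j/n)^{1/2}$. Let $\bar\alpha_j$ be the vector of empirical coefficients on the first half of the stream. We use two known facts.

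The first is Talagrand's inequality in the form of [3]. Let $\bar\eta$ be the mean of $N$ i.i.d. centered vectors of norm at most $B$, whose one-dimensional projections have variance at most $\sigma^2$. Then, with probability at least $1-e^{-x}$,
$$\|\bar\eta\|\le2E\|\bar\eta\|+\sigma\sqrt{2x/N}+2Bx/N .$$
We apply this to the centered vectors $(Y_t\psi_{jk}(X_t))_k$, with $B\lesssim d_j^{1/2}$, $\sigma^2\le L$ and $x=3\lambda$. By (B.1) the first term is at most $x_j$ times a constant that depends only on the basis. The other two terms are $o(x_j)$. So, with $C_0$ depending only on the basis,
$$P\big(|\bar\alpha_j-\alpha_j|_2>C_0x_j\big)\le n^{-3}. \tag{3.2}$$

The second fact is from [1]. Let $v\in\mathbb R^d$, $d\le n$. From $O(\lambda)$ sums $\sum_k e_kv_k$, each with its own four-wise independent signs $e_k$, one can compute $\|v\|$ within a factor $2$ with probability at least $1-n^{-3}$. Each family of signs is stored in $O(\lambda)$ bits. The sums are linear in $v$, so for $v=\bar\alpha_j$ they can be updated as the data arrive. With $O(\lambda^3)$ bits in total we obtain such approximations $\hat e_j$ of $|\bar\alpha_j|_2$ for all the levels considered.

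Let $\hat\jmath$ be the largest level considered with $\hat e_j>4C_0x_j$, or the smallest level considered if there is none. On the second half of the stream we compute the empirical coefficients of all levels up to $\hat\jmath$. The estimate $\hat f$ is the corresponding wavelet series.

Outside an event of probability $O(\lambda n^{-3})$, the sketches are accurate and none of the deviations in (3.2) occurs. In that case $\hat e_j>4C_0x_j$ implies $C_0x_j<|\alpha_j|_2\le Ld_j^{-s}$, and hence $d_{\hat\jmath}\lesssim n^{1/(1+2s)}$. Also, $\hat e_j\le4C_0x_j$ implies $|\alpha_j|_2\le9C_0x_j$. Therefore
$$\sum_{j>\hat\jmath}|\alpha_j|_2^2\lesssim\sum_j\min\{d_j/n,\ d_j^{-2s}\}+n^{-2s}\lesssim n^{-\frac{2s}{1+2s}} .$$
Given the first half of the stream, the variance of $\hat f$ is $O(d_{\hat\jmath}/n)$. The memory is $O(\lambda d_{\hat\jmath}+\lambda^3)$. On the exceptional event the conditional risk is $O(1)$ and the memory is $O(\lambda n)$. Taking expectations proves both bounds. ∎

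### 3.2. Proof of Theorem 2.5

We show that the states of the estimator, and so in particular their lengths, cannot distinguish $f_0$ from a function with a single spike.

Let $D$ be the smallest power of two with $D^{2+2s-2/p}\ge C_1qnM\lambda^2$, where $C_1$ is a large constant. Since $s>1/p$ and $qM\le n$, we have $n^c\le D\le n$. Put $a=cD^{1/p-s}$, so that $a\lambda\to0$. Let $P_k\in\mathcal F^s_p$ be the law $P_\theta$ whose only nonzero coordinate is $\theta_k=a$.

Cut the stream into at most $2n/D$ blocks of at most $D$ consecutive observations. Let $\Pi$ be the list of the states at the ends of the blocks, over all passes. By Lemma 4.1, under $P_0$,
$$H(\Pi)\lesssim qnM/D. \tag{3.3}$$

Let $Z^{ki}$ be the collection of observations of block $i$ that fall in cell $k$, and put
$$\Gamma_{ki}=\prod_{Z_t\in Z^{ki}}\big(1+aY_tg_k(X_t)\big).$$
Let $\mathcal G$ be the event, determined by $W$, that no $Z^{ki}$ has more than $\lambda$ elements. Then $P(\mathcal G^c)\le2n/\lambda!\to0$. On $\mathcal G$ we have $|\Gamma_{ki}-1|\le\eta$, where $\eta=Ca\lambda\le1/2$.

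Fix a value of $W$ in $\mathcal G$ and condition on it. Each entry of $\Pi$ is a function of the preceding entry and of one block. Hence $\{\Pi=\pi\}$ is a product of events for the separate blocks, and
$$\frac{P_k(\Pi=\pi)}{P_0(\Pi=\pi)}=\prod_i\gamma_{ki}(\pi),\qquad\gamma_{ki}(\pi)=E_0(\Gamma_{ki}\mid\Pi=\pi).$$
We have $E_0\gamma_{ki}(\Pi)=1$, and $x-1-\log x\le(x-1)^2$ for $x\ge1/2$. This gives
$$\mathrm{KL}(P_0^\Pi,P_k^\Pi)=\sum_iE_0(\gamma_{ki}-1-\log\gamma_{ki})\le\sum_iE_0(\gamma_{ki}-1)^2 .$$

Now $|\gamma_{ki}(\pi)-1|$ is at most $2\eta$ times the total variation distance between the law of $Z^{ki}$ given $\Pi=\pi$ and its law without this conditioning. By Pinsker's inequality, $E_0(\gamma_{ki}-1)^2\le2\eta^2I(Z^{ki};\Pi)$. The $Z^{ki}$ are independent, so the sum of these informations over $k$ and $i$ is at most the entropy of $\Pi$. Thus, still conditionally on $W$,
$$\sum_k\mathrm{KL}(P_0^\Pi,P_k^\Pi)\le2\eta^2H(\Pi).$$

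We average over $W$ and use (3.3). For some $k$ we get
$$E\big[1_{\mathcal G}\,\mathrm{KL}(P_0^{\Pi|W},P_k^{\Pi|W})\big]\lesssim\frac{a^2\lambda^2qnM}{D^2}\lesssim\frac1{C_1}.$$
For $C_1$ large, Pinsker's inequality shows that the laws of $(\Pi,W)$ under $P_0$ and $P_k$ are at total variation distance at most $1/2$. The estimate is a function of $(\Pi,W)$. The sum of its risks under these two laws is therefore at least
$$\tfrac12\|ag_k\|_r\asymp D^{-s'}\asymp(qnM\lambda^2)^{-\nu}.\qquad∎$$

### 3.3. Proof of Theorem 2.6

**Scans.** Split the stream into three parts, each of length at least $n/4$. For a level $j$, with $d=d_j$, and a threshold $a\in\{1,\frac12,\frac14,\dots\}$, put
$$N=\lceil\lambda^2d/a^2\rceil,\qquad u=\Big\lfloor\frac{na^2}{8\lambda^2d}\Big\rfloor .$$
Call the pair $(j,a)$ *admissible* if $u\ge1$. There are at most $\lambda^2$ admissible pairs, and they satisfy $u\asymp na^2/(\lambda^2d)$ and $uN\le n/4$. Let $a_j$ be the smallest admissible threshold at level $j$, if there is one.

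For each admissible pair, mark $u$ disjoint segments of length $N$ in each of the first two parts. To *examine* a batch of indices on a segment is to compute their empirical coefficients there and to *flag* those with $|\hat\alpha_{jk}|\ge a/2$. This takes $O(\lambda)$ bits per index, which are released at the end of the segment. All pairs are processed in parallel.

Let $\mathcal E$ be the event that the following two statements hold. On every marked segment, all empirical coefficients of its level have error at most $a/4$. On the third part, those of level $j$ have error at most $a_j/4$. Bernstein's inequality and a union bound give $P(\mathcal E^c)\le e^{-c\lambda^2}$. On $\mathcal E$, for every examined index,
$$|\alpha_{jk}|\ge a\ \Longrightarrow\ k\text{ is flagged}\ \Longrightarrow\ |\alpha_{jk}|\ge a/4. \tag{3.4}$$

**The estimator.** It uses the three parts as follows.

1. *Test.* An admissible pair with $d\le um$ is selected without a test. For any other admissible pair put $w=\min\{um,u^r\}$, with $w=um$ if $r=\infty$. Draw $\lceil\lambda^2w\rceil$ indices of level $j$ uniformly with replacement, in $u$ batches of size at most $\lambda^2m$. Each batch is drawn just before its segment and examined there. Select the pair if at least $\lambda^2/2$ draws are flagged.
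2. *Search.* For each selected pair examine all $d$ indices, in $u$ batches of size at most $\lceil d/u\rceil$. Store the flagged indices.
3. *Estimate.* Compute the empirical coefficients of the stored indices on the third part. Set all other coefficients to zero.

**Notation for the analysis.** For any pair put
$$K(j,a)=\#\{k:|\alpha_{jk}|\ge a\},\qquad V(j,a)=\frac{d}{K(j,a)},\qquad\ell(j,a)=aV(j,a)^{-1/r},$$
with $V=\infty$ and $\ell=0$ if $K=0$. The number $\ell$ measures the loss caused by ignoring $K$ coefficients of size $a$. Let $\Lambda=\lambda^{7(s\vee1)}$, and call the pair *significant* if $\ell\ge\Lambda\varepsilon$. Put
$$\kappa_1(\ell)=\ell^{-2-1/s}/n,\qquad\kappa_2(\ell)=\ell^{-1/\nu}/n .$$

By (3.4) and Chernoff's bound for the draws, there is an event $\mathcal E'\subset\mathcal E$ of probability at least $1-e^{-c\lambda^2}$ on which every tested pair satisfies
$$V(j,a)\le w\ \Longrightarrow\ (j,a)\text{ is selected}\ \Longrightarrow\ V(j,a/4)<16w. \tag{3.5}$$
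Both $\|\hat f\|_\infty$ and $\hat M$ are always bounded by a power of $n$, so it suffices to work on $\mathcal E'$.

**Risk.** Let $(j,a)$ be significant. It is admissible by Lemma 4.3, and we show that it is selected. We may assume $d>um$. Since $1/\nu\ge2$, we have $\kappa_1(\ell)\le\Lambda^{-2}$ and $\kappa_2(\ell)\le\Lambda^{-2}m$. Lemma 4.2 gives
$$V/u\lesssim\lambda^2\Lambda^{-2}m,\qquad d/u\lesssim\lambda^2\ell^{-1/s}\kappa_1(\ell)+\lambda^2\Lambda^{-2}m .$$
The first bound shows that $V\le um$. In the second, the last term is $o(d/u)$ and can be dropped. Using $\ell^{-1/s}=n\ell^2\kappa_1(\ell)$, we get for $r<\infty$
$$\frac{V^{2/r}}{u^2}=\frac{a^2}{\ell^2u^2}\asymp\frac{\lambda^2}{n\ell^2}\cdot\frac du\lesssim\lambda^4\kappa_1(\ell)^2\le\lambda^4\Lambda^{-4}.$$
Hence also $V\le u^r$. So $V\le w$, and the pair is selected by (3.5). Now (3.4) and Lemma 4.3 give $\|\hat f-f\|_r\lesssim\lambda^2\Lambda\varepsilon$.

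**Memory.** The tests take $O(\lambda^5m)$ bits. Consider a selected pair with $d>um$, and write $K',V',\ell'$ for the quantities of $(j,a/4)$. By (3.5) we have $\ell'\gtrsim a/u$, also when $r=\infty$. Hence
$$d/u\asymp na^2/(\lambda^2u^2)\lesssim n\ell'^2 .$$
If $\ell'\le\varepsilon$, this is $O(n\varepsilon^2)$. If $\ell'>\varepsilon$, Lemma 4.2 applied to $(j,a/4)$ gives
$$d/u\lesssim\lambda^2\big(\ell'^{-1/s}\kappa_1(\ell')+\kappa_2(\ell')\big)\le\lambda^2\big(n^{1/(1+2s)}+m\big).$$
Since $n^{1/(1+2s)}\le n\varepsilon^2$, the batches of all the searches together take $O(\lambda^5(m+n\varepsilon^2))$ bits.

Finally, any selected pair stores at most $K'=K(j,a/4)$ indices. If $K'\ge1$, admissibility gives $a^2\ge d/n=K'V'/n$. Inserting this in (4.1) yields
$$K'^{\,s+1/2}\,V'^{\,s+1/2-1/p}\lesssim n^{1/2},$$
so $K'\lesssim n^{1/(1+2s)}$. The stored indices and their estimates thus take $O(\lambda^3n\varepsilon^2)$ bits. ∎

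### 3.4. Proof of Corollary 2.7

We first note that (2.1) implies $\mu<1$. In the first case of (2.1),
$$\varepsilon_n^{-1/s}=n\varepsilon_n^2=n^{1/(1+2s)}.$$
In the second case $\mu\ge1/(1+2s)$ and $n\varepsilon_n^2=n^{(1-2/r)\mu}\le n^\mu$.

For (i), apply Theorem 2.6 with $m=\lceil n^{\mu_{\mathcal C}}\rceil$. On every class in $\mathcal C$ we then have $\varepsilon\le2\varepsilon_n$ and $m+n\varepsilon^2\lesssim M_n(s)$.

For (ii), Theorem 2.5 shows that $1\vee E_0\hat M\ge n^{\mu(s,p)-o(1)}$ for each $(s,p)\in\mathcal C$. (If the condition $qM\le n$ fails, this holds trivially.) The same bound then holds with $\mu_{\mathcal C}$, and $P_0$ belongs to every class. By Theorem 2.1, the maximal expected memory on $\mathcal F^s_p$ is also at least $\varepsilon_n^{-1/s}n^{-o(1)}$. In both cases of (2.1) these two bounds give the claim. ∎

## 4. Technical lemmas

The first lemma is standard, and is also used in [18].

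**Lemma 4.1.** *A random finite binary string satisfies $H(S)\le 2E\,l(S)+1$.*

*Proof.* Write the length of $S$ in unary, followed by $S$. This is a prefix code of length $2l(S)+1$. ∎

The next two lemmas use the notation of Section 3.3, for a law in $\mathcal F^s_p$ with $s>1/p$.

**Lemma 4.2.** *If $K=K(j,a)\ge1$, then*
$$K^sV^{s'}\le L/\ell, \tag{4.1}$$
*and*
$$K\lesssim\ell^{-1/s},\qquad\frac{Vd}{na^2}\lesssim\kappa_1(\ell)+\kappa_2(\ell),\qquad\frac{d^2}{na^2}\lesssim\ell^{-1/s}\kappa_1(\ell)+\kappa_2(\ell).$$
*If moreover $\ell\ge\varepsilon_n$, then $d/(na^2)\lesssim(\varepsilon_n/\ell)^2$.*

*Proof.* The Besov condition gives $aV^{-1/p}\le Ld^{-s}$. Substituting $d=KV$ and $a=\ell V^{1/r}$ gives (4.1). Since $K,V\ge1$, for fixed $A,B\ge0$ we have
$$K^AV^B\le(K^sV^{s'})^{\max\{A/s,\,B/s'\}}\lesssim\ell^{-A/s}+\ell^{-B/s'} .$$
Now $d/(na^2)=KV^{1-2/r}/(n\ell^2)$ and $1/\nu=2+(2-2/r)/s'$. The second and third bounds follow by taking $B=2-2/r$ and $A=1$ or $A=2$. The first is immediate from (4.1).

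For the last claim, if $r\le2$ then $d/(na^2)\le K/(n\ell^2)\lesssim\kappa_1(\ell)$. If $r>2$, the choice $A=1$, $B=1-2/r$ gives the additional term $\ell^{-(1+2s-2/p)/s'}/n$. Each of the two terms is at most a power of $\varepsilon_n/\ell$ with exponent at least $2$. ∎

**Lemma 4.3.** *Define significance using any $\varepsilon\ge\varepsilon_n$. Then every significant pair is admissible. Suppose further that $\mathcal E$ holds, that only flagged indices are stored, and that for each significant pair $(j,a)$ all $k$ with $|\alpha_{jk}|\ge a$ are stored. Then the estimate of step 3 satisfies $\|\hat f-f\|_r\lesssim\lambda^2\Lambda\varepsilon$.*

*Proof.* For a significant pair Lemma 4.2 gives $\lambda^2d/(na^2)\lesssim\lambda^2\Lambda^{-2}\to0$, so the pair is admissible.

By (B.2) it suffices to add up the $|\cdot|_r$-norms of the errors over the levels. Since $|\alpha_j|_r\le Ld_j^{-\min\{s,s'\}}$, the levels with $d_j>n$ contribute $O(n^{-\min\{s,s'\}})=O(\varepsilon_n)$. Consider one of the $O(\lambda)$ remaining levels.

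A stored coefficient has error at most $a_j/4$ and, by (3.4), size at least $a_j/4$. The stored coefficients therefore contribute at most $\ell(j,a_j/4)$. This is less than $\Lambda\varepsilon$, because $(j,a_j/4)$ is not admissible.

The unstored coefficients of size at most $1/n$ contribute at most $1/n$. Divide the other unstored coefficients into $O(\lambda)$ groups: those with $a\le|\alpha_{jk}|<2a$ for a threshold $a<1$, and those with $1\le|\alpha_{jk}|\le C$ for $a=1$. If a group is not empty, its pair is not significant. It then contributes $O(\ell(j,a))=O(\Lambda\varepsilon)$. ∎

The last lemma bounds the Fisher information that a small memory can collect in one pass. We use the family $P_\theta$ and the variable $W$ of Section 3, and write $S_t$ for the state after $t$ observations.

**Lemma 4.4.** *Let $|\theta|_\infty\le c$ and $D\lesssim n^{1/(1+2s)}$, and fix an integer $b\ge2$. Suppose a one-pass estimator has $E_\theta\hat M\le M$, where $M\ge1$. For $n$ large enough, depending on $b$, the trace $v(\theta)$ of the Fisher information matrix of $(S_n,W)$ satisfies*
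$$v(\theta)\lesssim\frac nb+\frac{nM\log b}{D\log n},$$
*with a constant that does not depend on $b$.*

*Proof.* The score $\xi_t\in\mathbb R^D$ of $Z_t$ has coordinates
$$\frac{Y_tg_k(X_t)}{1+Y_t\sum_{k'}\theta_{k'}g_{k'}(X_t)} .$$
Only the coordinate of the cell of $X_t$ can be nonzero. It is bounded by $C$ and centered given $W$. We have $v(\theta)=E\|E(\sum_{t\le n}\xi_t\mid S_n,W)\|^2$.

Let $\mathcal G$ be the event that every time interval of length $T\ge D\lambda^2$ has at most $2T/D$ observations in each cell. By Chernoff's bound $P(\mathcal G^c)\le e^{-c\lambda^2}$, so $\mathcal G^c$ contributes $o(1)$ to $v(\theta)$. Fix a value of $W$ in $\mathcal G$ and condition on it. Put
$$\sigma_t=E\Big(\sum_{i\le t}\xi_i\,\Big|\,S_t\Big),\qquad v_t=E\|\sigma_t\|^2 .$$

*The gain over an interval.* Let $t_0<t$, $G=\sum_{t_0<i\le t}\xi_i$ and $\delta=\sigma_t-\sigma_{t_0}$. Given $S_{t_0}$, the state $S_t$ is independent of the first $t_0$ observations. Hence $\sigma_t=E(\sigma_{t_0}+G\mid S_t)$, and so $v_t=E\langle\sigma_t,\sigma_{t_0}+G\rangle$. Also $E\langle\sigma_{t_0},G\rangle=0$. Expanding $E\|\delta\|^2$ gives
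$$v_t-v_{t_0}=2E\langle\delta,G\rangle-E\|\delta\|^2\le E\|E(G\mid S_{t_0},S_t)\|^2\le C(t-t_0). \tag{4.2}$$

*Separating old and recent observations.* Let $T_i=D\lambda^2b^i$ for $0\le i\le J$, where $J$ is the largest integer with $T_J\le n/b$. Then $J\gtrsim\log n/\log b$. For $t>T_J$ and $1\le i\le J$ take $t_0=t-T_i$ and $t_1=t-T_{i-1}$. Split $G=G'+G''$ into the sums over $(t_0,t_1]$ and $(t_1,t]$. Then $E\|G''\|^2\le CT_i/b$.

By Hoeffding's lemma and the definition of $\mathcal G$,
$$Ee^{\langle x,G'\rangle}\le e^{C\|x\|^2T_i/D}\qquad\text{for all }x\in\mathbb R^D .$$
Let $Z'$ denote the observations in $(t_0,t_1]$ and $P'$ their law. The variational formula for the divergence now gives $\|E_QG'\|^2\le4C(T_i/D)\,\mathrm{KL}(Q,P')$ for any other law $Q$ of $Z'$. We apply this to the conditional law of $Z'$ given $(S_{t_0},S_t)$. Since $Z'$ is independent of $S_{t_0}$, the average divergence is
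$$I(Z';S_t\mid S_{t_0})=H(S_t\mid S_{t_0})-H(S_t\mid S_{t_1}).$$
The equality holds because $S_t$ depends on $(S_{t_0},Z')$ only through $S_{t_1}$. Combining this with (4.2),
$$\frac{v_t-v_{t-T_i}}{T_i}\lesssim\frac{H(S_t\mid S_{t-T_i})-H(S_t\mid S_{t-T_{i-1}})}{D}+\frac1b. \tag{4.3}$$

*Summing over times and scales.* For fixed $t$, the entropy differences in (4.3) telescope over $i$, and their sum is at most $H(S_t)$. For fixed $i$, (4.2) and $v_0=0$ give
$$\sum_{t=T_J+1}^n\frac{v_t-v_{t-T_i}}{T_i}=\frac1{T_i}\sum_{t=n-T_i+1}^nv_t-\frac1{T_i}\sum_{t=T_J-T_i+1}^{T_J}v_t\ge v_n-2CT_J .$$
We sum (4.3) over $t$ and $i$ and divide by $J$. As $T_J\le n/b$, we obtain
$$v_n\lesssim\frac nb+\frac1{DJ}\sum_{t\le n}H(S_t).$$
Averaging over $W$ and applying Lemma 4.1 completes the proof. ∎

## Appendix A. Proofs for the minimax rates

### A.1. Proof of Theorem 2.1

Let $D$ be the smallest power of two above $C_2\min\{M,n^{1/(1+2s)}\}$, and put $A=cD^{-s}$. By the Varshamov–Gilbert bound [19], there are $2^{D/8}$ points of $\{-A,A\}^D$ that differ pairwise in at least $D/8$ coordinates. By (3.1) their functions are at $L_r$-distance $\gtrsim A$ from each other.

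Let $\theta$ be uniform on these points and let $S$ be the final state. Lemma 4.1 and (3.1) give
$$I(\theta;S,U)\lesssim\min\{M,nA^2\}\lesssim D/C_2 .$$
For $C_2$ large, Fano's inequality shows that the maximal risk is $\gtrsim A\asymp M^{-s}\vee n^{-s/(1+2s)}$.

Next take $D\asymp n^{1/(1+2s-2/p)}$ and a $\theta$ whose only nonzero coordinate equals $cD^{1/p-s}$. Then $n\,\mathrm{KL}(P_\theta,P_0)\le1/2$ for $c$ small. The two-point bound shows that the maximal risk is $\gtrsim D^{-s'}$, which is the second term of $\varepsilon_n$.

If $qM\le n$, the remaining term is given by Theorem 2.5. Otherwise it is at most $n^{-2\nu}\le\varepsilon_n$. ∎

### A.2. Proof of Theorem 2.2

If $M<\lambda^5$, the zero estimator satisfies the bound. Otherwise put $m=\lfloor M/\lambda^4\rfloor$ and use the scans of Section 3.3, without the test.

We search every admissible pair with $d\le qum$. Its indices are divided into at most $qu$ batches of size at most $m$, and $u$ batches are examined in the second part of each pass. The flagged indices are stored, except that the list of a pair is abandoned once it has more than $m$ entries. Step 3 is carried out in the last pass. The memory is $O(\lambda^3m)$, which is at most $M$.

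Define significance using $\varepsilon=\varepsilon_n+M^{-s}+(qnM)^{-\nu}$. A significant pair satisfies
$$\kappa_1(\ell)\le1,\qquad\ell^{-1/s}\le\lambda^{-7}M,\qquad\kappa_2(\ell)\le\Lambda^{-2}qM .$$
Lemma 4.2 gives $d/u\lesssim\lambda^{-5}qM$, so the pair is searched. On $\mathcal E$ its list has at most $K(j,a/4)$ entries. Since $\ell(j,a/4)\ge\ell/4$, Lemma 4.2 bounds this number by $C\lambda^{-7}M\le m$. The list is therefore kept.

Lemma 4.3 now bounds the loss on $\mathcal E$ by $C\lambda^2\Lambda\varepsilon$. As before, $\mathcal E^c$ makes a negligible contribution to the risk. ∎

### A.3. Proof of Theorem 2.3

Fix an integer $b\ge2$. The constants below do not depend on $b$. Take $D\asymp(n/b)^{1/(1+2s)}$ and $A=cD^{-s}$, so that $P_\theta\in\mathcal F^s_p$ for all $\theta\in[-A,A]^D$. Suppose that
$$\sup_{\mathcal F^s_p}E\hat M\le\frac{D\log n}{b\log b}. \tag{A.1}$$
Lemma 4.4 then gives $v(\theta)\lesssim n/b\asymp D/A^2$ on this cube.

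Give the coordinates of $\theta$ independent priors with density $A^{-1}\cos^2(\pi x/(2A))$ on $[-A,A]$. This density has Fisher information $\pi^2/A^2$. By the van Trees inequality [10], every estimator $\hat\theta$ based on $(S_n,W)$ satisfies
$$E\|\hat\theta-\theta\|^2\ge\frac{D^2}{Ev(\theta)+\pi^2D/A^2}\gtrsim DA^2 .$$

Take for $\hat\theta_k$ the point of $[-A,A]$ nearest to $\langle\hat f-f_0,g_k\rangle/\|g_k\|_2^2$. The $g_k$ are bounded, have disjoint supports and satisfy $\|g_k\|_2^2\asymp1/D$. Hence $|\hat\theta-\theta|_1\lesssim\|\hat f-f_\theta\|_1$, and
$$E\|\hat f-f_\theta\|_r\gtrsim E|\hat\theta-\theta|_1\ge\frac{E\|\hat\theta-\theta\|^2}{2AD}\gtrsim A\asymp(b/n)^{\frac s{1+2s}} .$$
For $b$ large enough, depending on the constant $C$ of the theorem, this contradicts the assumed risk bound. So (A.1) fails for this $b$, which proves the theorem. ∎

## Appendix B. Definitions and notations for wavelets

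We use the orthonormal basis of $L_2[0,1]$ of Cohen, Daubechies and Vial [7], with regularity above $s_{\max}$. The scaling functions are included in the coarsest level. Level $j$ consists of $\psi_{j1},\dots,\psi_{jd_j}$, where $2^j\le d_j\le2^{j+1}$. With $\alpha_{jk}=d_j^{1/2}\langle f,\psi_{jk}\rangle$, the Besov ball is
$$B^s_{p,\infty}(L)=\{f:\ |\alpha_j|_p\le Ld_j^{-s}\text{ for all }j\}.$$

We need the following standard properties, see [11, Chapter 4]. First,
$$\|\psi_{jk}\|_1\lesssim d_j^{-1/2},\qquad\sup_x\sum_k\psi_{jk}(x)^2\lesssim d_j. \tag{B.1}$$
Second, for $1\le r\le\infty$ and $v\in\mathbb R^{d_j}$,
$$\Big\|\sum_kv_kd_j^{-1/2}\psi_{jk}\Big\|_r\asymp|v|_r. \tag{B.2}$$

Finally, above the coarsest level the wavelets have integral zero and evenly spaced supports of length $O(2^{-j})$. So for every large power of two $D$ there is a level with $d_j\asymp D$ such that each of the $D$ equal cells of $[0,1]$ contains the support of one of its wavelets. The function $g_k$ of Section 3 is $d_j^{-1/2}$ times the wavelet chosen in cell $k$.
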